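\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tZ}{\tilde{Z}}

\title{Feedback Can Triple the Sum Capacity\\ of the Gaussian Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feedback at most doubles the capacity of a Gaussian point-to-point or multiple access channel. We show that this classical law fails for the sum capacity of the Gaussian broadcast channel, even when the receivers are statistically identical and their noises are white and independent. As the number of receivers grows, the feedback gain at low signal-to-noise ratio, and in continuous time, is at least $3$ and at most $4$. Linear feedback codes give no gain in the low-power limit. We also find the exact gain when feedback is limited: if, after a training phase of negligible length and energy, the encoder uses the feedback at a total rate of $\phi\le 1$ times the non-feedback capacity, then the gain is $1+2\sqrt{\phi}$. The code passes a single state along a chain of receivers, each chosen because its noise was favorable. The converse exchanges the true outputs, one at a time, for those of an auxiliary receiver.
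\end{abstract}

\section{Introduction}

The subject of this paper is the discrete-time Gaussian broadcast channel
\begin{equation}\label{bc}
Y_{k,i}=X_i+Z_{k,i},\qquad k=1,\dots,K,\quad i=1,\dots,n,
\end{equation}
where the $Z_{k,i}$ are independent standard normal random variables. Receiver $k$ must recover a uniformly distributed message $M_k$ from $Y_k^n=(Y_{k,1},\dots,Y_{k,n})$. The messages are independent of each other and of the noise. The encoder has perfect feedback: $X_i$ is a function of $M=(M_1,\dots,M_K)$ and of $Y^{i-1}$, the outputs of all receivers before time $i$. It obeys the power constraint $\sum_i\E[X_i^2]\le nP$. Let $C_K(P)$ be the sum capacity in nats, and put
\[
C_\infty(P)=\sup_K C_K(P),\qquad C(P)=\tfrac12\log(1+P).
\]
Without feedback the sum capacity is $C(P)$ for every $K$. We call $C_\infty(P)/C(P)$ the \emph{feedback gain}.

For other Gaussian channels the size of this gain is governed by a factor of two. Pinsker and Ebert showed that feedback at most doubles the capacity of a channel with colored noise; see \cite{ebert,cp}. Thomas \cite{thomas} proved the same for the multiple access channel, and Pombra and Cover \cite{pc} and Ordentlich \cite{ord} allowed colored noise there. For the sum capacity of the white multiple access channel, Kramer \cite{kramer21} found the best constant, about $1.54$.

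Much less is known about the broadcast channel. Ozarow and Leung \cite{ol} discovered that feedback increases its capacity, and better linear feedback codes were given in \cite{kramer02,elia,amf}. Belhadj Amor, Steinberg and Wigger \cite{asw} proved that linear feedback codes achieve the same rates on a broadcast channel as on its dual multiple access channel. Together with \cite{kramer21}, this shows that their gain on (\ref{bc}) never exceeds about $1.54$, and that it tends to $1$ as $P\to0$, uniformly in $K$. Nonlinear codes were proposed in \cite{sw,vp,ww}, but to our knowledge none has been shown to beat the linear sum rate on (\ref{bc}). The outer bounds of \cite{ol,kramer02} let the receivers pool their outputs, and at low power they allow a gain that is unbounded in $K$.

Han and Song \cite{hs} extended the I-MMSE relationship of Guo, Shamai and Verd\'u \cite{gsv} to channels with feedback. Among the problems they proposed were to bound the ratio of feedback to non-feedback capacity, and to find the capacity of the continuous-time white Gaussian broadcast channel with feedback. Liu and Han \cite{lh} later determined the capacity region of that channel without feedback and began the study of the feedback case.

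We determine the feedback gain at low power within a factor of $4/3$, and exactly when the use of feedback is limited. To make the latter precise, call a code an \emph{$(r,\eps)$-code} if, for some $n_0\le\eps n$,
\begin{equation}\label{limited}
\sum_{i\le n_0}\E[X_i^2]\le\eps nP\qquad\text{and}\qquad H(X^n\,|\,M,Y^{n_0})\le nr .
\end{equation}
The first $n_0$ channel uses form a training phase with unrestricted feedback. The second condition holds, for instance, if all later feedback reaches the encoder through links of total rate $r$. Let $C_\infty(P,r)$ be the limit, as $\eps\downarrow0$, of the supremum over $K$ of the sum rates achievable with $(r,\eps)$-codes. Clearly $C_\infty(P,r)\le C_\infty(P)$.

\begin{thm}\label{main}
For the channel (\ref{bc}) the following hold.
\begin{enumerate}[(a)]
\item $C_\infty(P)\le 4\,C(P)$ for every $P>0$, and
\[
\liminf_{P\to0}\frac{C_\infty(P)}{C(P)}\ge3 .
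\]
\item For every $\phi\in(0,1]$,
\[
\lim_{P\to0}\frac{C_\infty(P,\phi\,C(P))}{C(P)}=1+2\sqrt{\phi}.
\]
\end{enumerate}
\end{thm}

The bounds $3$ and $4$ also hold in continuous time, at every power (Theorem~\ref{ct}). In other words, with feedback and many receivers, the minimum energy per bit lies between $4.77$ and $6.02$ dB below the Shannon limit. We do not close the gap between $3$ and $4$ for unrestricted feedback, and the number of receivers that our code needs is astronomically large.

The idea of the code can be described roughly as follows. Let $P$ be small, and measure rates and exponents in units of $C(P)$. A typical receiver cannot decode a codeword of rate $m>1$. In a population of receivers whose size has exponent $\xi^2$, however, there is one whose noise contains $\xi$ times the codeword. This receiver could decode at rate $(1+\xi)^2$. It must also be able to recognize that it is the fortunate one, which costs $\xi^2$ and leaves $m=1+2\xi$.

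The encoder holds a \emph{state} $S$ of rate $m$ and transmits it. It learns from the feedback which receiver was fortunate, adds that receiver's packet to $S$, and repeats with a new population. Each chosen receiver knows the state before its packet was added, and needs only the state after. Suppose that it knows the packets of all later populations. Then each later state differs from its predecessor by a value from a known list of exponent $\xi^2$. If $\xi<1$, ordinary noise is good enough to resolve this list, so the receiver can work back from the last state to the one it needs. Every transmission thus delivers a packet of rate $1+2\xi$, which is close to $3$. Finally, the assumed knowledge of later packets can be supplied at a negligible cost, because it does not matter \emph{which} receivers acquire it.

Several ingredients have a history. The use of overheard packets comes from erasure and delayed-feedback broadcast channels \cite{gt,mat}. Serving the user with the best channel is multiuser diversity \cite{kh}; here the channel is fixed, and the diversity comes from the noise after the fact. We also use decoding with side information \cite{tuncel} and backward decoding \cite{wvm}. The converse combines an auxiliary receiver, in the spirit of Gohari and Nair \cite{gn}, with reverse hypercontractivity, which was used for converses by Liu, van Handel and Verd\'u \cite{lhv} and by Liu and \"Ozg\"ur \cite{lo}.

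Section~\ref{observations} isolates the two observations on which the proofs rest. Section~\ref{discrete} proves inner and outer bounds at every power and deduces Theorem~\ref{main}. Section~\ref{continuous} treats continuous time, and Section~\ref{outlook} lists what remains open. Standard tools and one technical justification are placed in the Appendices.

\section{Two Basic Observations}\label{observations}

\subsection{Side information at no cost}

The first observation is that two channel uses suffice to convey a message of any length to some receivers, provided that there are enough receivers.

\begin{lem}\label{training}
Fix $P>0$, an integer $N\ge1$, and distinct unit vectors $u_1,\dots,u_D\in\R^2$, where $D\ge2$. There exist a threshold $\theta$ and an integer $K'\ge N$ with the following property. Suppose that $\sqrt P\,u_w$ is sent in two uses of (\ref{bc}) to $K'$ receivers, and that each receiver lists all $w'$ for which its output $Y\in\R^2$ satisfies $\langle Y,u_{w'}\rangle\ge\theta$. Then, for every $w$,
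\begin{enumerate}[(i)]
\item with probability at least $1-2/N$, at least $N$ of the lists contain $w$;
\item the expected total size of the $K'$ lists is at most $6N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\bar\Phi$ be the standard normal tail function and $\lambda=\max_{w\ne w'}\langle u_w,u_{w'}\rangle<1$. A given list contains $w$ with probability $p=\bar\Phi(\theta-\sqrt P)$. It contains a given $w'\neq w$ with probability at most $p'=\bar\Phi(\theta-\lambda\sqrt P)$. Since $p'/p\to0$ as $\theta\to\infty$, we can fix $\theta$ with $Dp'\le p$. Take $K'=\lceil 2N/p\rceil$, so that $2N\le K'p\le3N$. The expected total size is at most $2K'p\le6N$. The number of lists containing $w$ is binomial with mean $\mu\ge2N$. By Chebyshev's inequality, it is less than $N$ with probability at most $\mu/(\mu/2)^2\le2/N$.
\end{proof}

Our receivers will produce lists, which are almost always empty, and a receiver will not know whether it has been served. The next lemma shows that this does little harm.

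\begin{lem}\label{list}
Let $U$ be uniform on a finite set $G$ and let $\cL$ be a random subset of $G$. For every $b>0$,
\[
I(U;\cL)\ge\Pr(U\in\cL)\log\frac{|G|}{b}-\frac{\E|\cL|}{b}.
\]
\end{lem}

\begin{proof}
Put $g(u,\cL)=\mathbf 1\{u\in\cL\}\log(|G|/b)$. Under the product of the laws of $U$ and $\cL$, the mean of $e^g$ is at most $1+\E|\cL|/b$. Now apply Lemma~\ref{dv} and $\log(1+x)\le x$.
\end{proof}

\subsection{Exchanging dependent noise for signal-to-noise ratio}

The second observation concerns an observer whose noise is correlated with its side information. A less noisy observer with independent noise does almost as well, and the loss is proportional to the amount of dependence.

\begin{lem}\label{exchange}
Let $A$, $U$ and $X$ be functions of a random element $V$, with $A$ finite-valued and $X$ real. Let $Z$ and $\tZ$ be standard normal, where $\tZ$ is independent of $V$ but $Z$ need not be. Then, for every $c>1$,
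\[
H\bigl(A\,\big|\,U,X+\tZ/\sqrt c\,\bigr)\le H(A\,|\,U,X+Z)+\frac{c}{c-1}\,I(Z;V).
\]
\end{lem}

\begin{proof}
Assume that $I(Z;V)<\infty$, and put $p=1-1/c$. Let $F(\cdot\,|u,y)$ be the conditional distribution of $A$ given $U=u$ and $X+Z=y$. With $\gamma$ the standard normal law, define another conditional distribution by
\[
\tilde F(a|u,y)=\int F(a|u,y+\sqrt p\,z)\,\gamma(dz).
\]
Since cross-entropy dominates entropy,
\begin{equation}\label{cross}
H\bigl(A\,\big|\,U,X+\tZ/\sqrt c\,\bigr)\le-\E\log\tilde F\bigl(A\,\big|\,U,X+\tZ/\sqrt c\,\bigr).
\end{equation}
Fix $V=v$, which fixes $(A,U,X)=(a,u,x)$, and let $f(z)=F(a|u,x+z)$. In the notation of Lemma~\ref{borell}, $\tilde F(a|u,x+z/\sqrt c)=T_{\varrho}f(z)$ with $\varrho=1/\sqrt c$, and $p=1-\varrho^2$. Lemmas~\ref{borell} and~\ref{dv} give
\[
\int\log T_\varrho f\,d\gamma\ \ge\ \frac1p\log\int f^p\,d\gamma\ \ge\ \E[\log f(Z)\,|\,V=v]-\frac1p\,D(P_{Z|V=v}\,\|\,\gamma).
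\]
Now average over $v$. The left side becomes the expectation in (\ref{cross}), because $\tZ$ is independent of $V$. The right side becomes $-H(A|U,X+Z)-I(Z;V)/p$, because $Z$ has law $\gamma$.
\end{proof}

\section{The Feedback Gain in Discrete Time}\label{discrete}

We begin with an inner bound and an outer bound that are valid at every power.

\begin{thm}\label{inner}
Let $P,r,\beta,v>0$ and put
\[
\sigma=\tfrac12\bigl((\beta-1)^2P+v-1-\log v\bigr).
\]
If $\sigma<\min\{r,C(P)\}$, then
\begin{equation}\label{innerbound}
C_\infty(P,r)\ge C(\beta^2P/v)-\sigma .
\end{equation}
\end{thm}

\begin{thm}\label{outer}
For all $P,r>0$ and $c>1$,
\[
C_\infty(P)\le\frac{c}{c-1}\,C(cP)\qquad\text{and}\qquad C_\infty(P,r)\le C(cP)+\frac{r}{c-1}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\phi\in(0,1]$ and $0<\xi<\sqrt\phi$. In Theorem~\ref{inner} take $v=1$, $\beta=1+\xi$ and $r=\phi\,C(P)$. Then $\sigma=\xi^2P/2$, which is less than $r\le C(P)$ for small $P$. Hence
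\[
\liminf_{P\to0}\frac{C_\infty(P,\phi\,C(P))}{C(P)}\ge(1+\xi)^2-\xi^2=1+2\xi ,
\]
and we may let $\xi\uparrow\sqrt\phi$. Conversely, $C(cP)\le c\,C(P)$ by concavity. So the second bound of Theorem~\ref{outer}, with $c=1+\sqrt\phi$, shows that the ratio is at most $c+\phi/(c-1)=1+2\sqrt\phi$ for every $P$. This proves (b).

The lower bound in (a) is the case $\phi=1$. The upper bound is the first bound of Theorem~\ref{outer} with $c=2$.
\end{proof}

\begin{rem}
The gain is not confined to very low power. At $P=1$, the choice $\beta=1.43$, $v=0.3$ in (\ref{innerbound}) gives $C_\infty(1)>0.68$. The sum capacity without feedback is less than $0.35$. By \cite{asw,kramer21}, linear feedback codes stay below $0.47$ for every $K$. At high power, on the other hand, (\ref{innerbound}) is weaker than the linear feedback rate.
\end{rem}

\begin{rem}
Running the code in turn under all cyclic shifts of the receivers makes the individual rates equal. So the same results hold for $K$ times the symmetric capacity.
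\end{rem}

\subsection{Proof of Theorem~\ref{inner}}

We may assume that the right side of (\ref{innerbound}) is positive. Fix $m$ with $0<m<C(\beta^2P/v)-\sigma$, and choose $\rho\in(0,1)$ with
\begin{equation}\label{rho}
m+\sigma<-\tfrac12\log(1-\rho^2)<C(\beta^2P/v).
\end{equation}
Fix also a number $a>m/C(P)$ and an integer $L\ge1$, the length of the chain. The code is built from slots of length $\ell$, and all asymptotic statements refer to $\ell\to\infty$. The proof has five steps.

\medskip
\noindent{\bf Step 1: parameters.} Let $Q=\lceil e^{\ell m}\rceil$ and $G=\mathbb Z/Q\mathbb Z$. For $x,y\in\R^\ell$, say that $y$ \emph{points to} $x$ if $\langle x,y\rangle\ge\rho\|x\|\|y\|$. For $\|x\|^2=\ell P$ and a standard normal vector $Z$, put
\[
q=\Pr(x+Z\text{ points to }x).
\]
By rotational invariance, $q$ does not depend on $x$.

Suppose that the output has law $N(\beta x,vI)$ instead of $N(x,I)$. Then the cosine of its angle with $x$ tends in probability to $\sqrt{\beta^2P/(\beta^2P+v)}$, which exceeds $\rho$ by (\ref{rho}). So it points to $x$ with probability $1-o(1)$. Since $D(N(\beta x,vI)\|N(x,I))=\ell\sigma$, the data processing inequality gives
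\[
\ell\sigma\ge(1-o(1))\log(1/q)-\log2 .
\]
Put $N=\lceil\ell/q\rceil$. Then $N\ge\ell$, and
\begin{equation}\label{N}
\log N\le\ell\sigma+o(\ell),\qquad(1-q)^N\le e^{-\ell}.
\end{equation}
Moreover $Nq\le\ell+1$, while $NQ(1-\rho^2)^{(\ell-1)/2}\to0$ by (\ref{rho}) and (\ref{N}). Thus, for large $\ell$,
\begin{equation}\label{false}
q+Q(1-\rho^2)^{(\ell-1)/2}\le\frac{\ell+2}{N}.
\end{equation}

A \emph{directory} is an array $d=(d_{u,j})\in G^{L\times N}$. Apply Lemma~\ref{training} with this $N$ and with one unit vector for each directory, and let $K'$ be the resulting number of receivers. We take $K=LK'$, and divide the receivers into \emph{pools} $1,\dots,L$ of size $K'$.

\medskip
\noindent{\bf Step 2: one round.} In a round, receiver $k$ is assigned a packet $U_k$. The packets are independent and uniform on $G$, and the encoder knows them.

There are $L+1$ slots, numbered $0,\dots,L$. Slots $0,\dots,L-1$ have length $\ell$, and slot $L$ has length $\lceil a\ell\rceil$. Slot $t$ has a codebook $\{x_t(s):s\in G\}$. All codewords are drawn independently and uniformly from the sphere of power $P$ in the appropriate dimension, and are revealed to all terminals.

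\emph{Training.} For $t=L,L-1,\dots,1$, in this order, the encoder does the following. It forms the directory $d^t$ whose row $u$ consists of the packets of the $N$ candidates of pool $u$ if $u>t$, and is zero if $u\le t$. It sends $d^t$ in two channel uses, and the receivers of pool $t$ form their \emph{training lists} as in Lemma~\ref{training}. The encoder sees these lists through the feedback. It names as the \emph{candidates} of pool $t$ the first $N$ receivers of that pool whose lists contain $d^t$. If there are fewer than $N$ such receivers, it names the first $N$ receivers of the pool.

\emph{Transmission.} Let $S_0=0$. For $t=1,\dots,L$, the encoder sends $x_{t-1}(S_{t-1})$ in slot $t-1$. It lets $J_t$ be the first candidate of pool $t$ whose output in this slot points to the codeword sent, or the first candidate if there is none. It then sets
\begin{equation}\label{state}
S_t=S_{t-1}+U_{J_t}.
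\end{equation}
Finally, it sends $x_L(S_L)$ in slot $L$.

\emph{Decoding.} Let receiver $k$ belong to pool $t$, and let $y_u$ be its output in slot $u$. It considers every pair $(d,s)$ such that $d$ is on its training list and $y_{t-1}$ points to $x_{t-1}(s)$. For each such pair it decodes backward:
\begin{itemize}
\item $\hat S_L$ maximizes $\langle y_L,x_L(\cdot)\rangle$ over $G$;
\item for $u=L,L-1,\dots,t+1$, the estimate $\hat S_{u-1}$ maximizes $\langle y_{u-1},x_{u-1}(\cdot)\rangle$ over the set $\{\hat S_u-d_{u,j}:1\le j\le N\}$.
\end{itemize}
The output of receiver $k$ is the set $\cL_k\subset G$ of the values $\hat S_t-s$ obtained from all these pairs.

\medskip
\noindent{\bf Step 3: the chosen receivers succeed.} We claim that, for each $t$,
\begin{equation}\label{success}
\Pr(U_{J_t}\in\cL_{J_t})\to1 .
\end{equation}
By Lemma~\ref{training}(i), all candidates of pool $t$ have $d^t$ on their training lists with probability at least $1-2/N$. Given the past, their outputs in slot $t-1$ point to the codeword sent independently, each with probability $q$. By (\ref{N}), receiver $J_t$ therefore considers the pair $(d^t,S_{t-1})$ with probability at least $1-2/N-e^{-\ell}$.

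For $u>t$, the packet $U_{J_u}$ appears in row $u$ of $d^t$. So (\ref{state}) shows that $S_{u-1}$ lies in the set
\[
\mathcal S_{u-1}=\{S_u-d^t_{u,j}:1\le j\le N\}.
\]
Put also $\mathcal S_L=G$. Backward decoding with $d^t$ yields $\hat S_t=S_t$, unless for some $u\in\{t,\dots,L\}$ a wrong element of $\mathcal S_u$ has an inner product at least as large as that of $S_u$.

Condition on everything the encoder uses: the packets, the training noise, the codewords actually sent and, for each $u$, the noise of pool $u$ in slot $u-1$. This determines $J_t$, the states, and the sets $\mathcal S_u$. Under this conditioning, the codewords not sent are still independent and uniform. The noise of receiver $J_t$ in slots $t,\dots,L$ is still standard normal, and is independent of those codewords.

For $u<L$ we have $\log|\mathcal S_u|\le\ell\sigma+o(\ell)$, and $\sigma<C(P)$. For $u=L$ we have $\log|\mathcal S_L|=\ell m+o(\ell)$, and $m<aC(P)$. By Lemma~\ref{cap}(ii), each of the at most $L$ decoding steps fails with probability $o(1)$. If none fails, then $\cL_{J_t}$ contains $S_t-S_{t-1}=U_{J_t}$. This proves (\ref{success}).

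The receivers $J_1,\dots,J_L$ are distinct, so
\begin{equation}\label{hits}
\sum_{k=1}^K\Pr(U_k\in\cL_k)\ge L-o(1).
\end{equation}

\medskip
\noindent{\bf Step 4: the lists are short.} Let $k$ be any receiver of pool $t$, whether or not it is a candidate. Let $A_k$ be the size of its training list, and let $B_k$ be the number of $s\in G$ such that its output in slot $t-1$ points to $x_{t-1}(s)$. Then $|\cL_k|\le A_kB_k$.

The codebook and the noise of slot $t-1$ are independent of $(A_k,S_{t-1})$. Given these two variables, the codeword sent is counted in $B_k$ with probability $q$. By Lemma~\ref{cap}(i), each other codeword is counted with probability at most $(1-\rho^2)^{(\ell-1)/2}$. So (\ref{false}) gives $\E[B_k\,|\,A_k]\le(\ell+2)/N$. By Lemma~\ref{training}(ii), the sum of $\E[A_k]$ over a pool is at most $6N$. Hence
\begin{equation}\label{sizes}
\sum_{k=1}^K\E|\cL_k|\le6L(\ell+2).
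\end{equation}

\medskip
\noindent{\bf Step 5: from lists to reliable communication.} Apply Lemma~\ref{list} with $b=\ell^2$ to every receiver, and sum using (\ref{hits}) and (\ref{sizes}):
\[
\sum_{k=1}^KI(U_k;\cL_k)\ge(L-o(1))(\ell m-2\log\ell)-\frac{6L(\ell+2)}{\ell^2}=L\ell m\,(1-o(1)).
\]
The packets are independent of the codebooks, so conditioning on the codebooks can only increase each term. We may therefore fix deterministic codebooks for which the same lower bound holds.

Successive rounds now form a discrete memoryless channel with inputs $U_1,\dots,U_K$ and outputs $\cL_1,\dots,\cL_K$. Encode the messages over many rounds with independent random codes, drawn uniformly from $G$, and let each receiver treat the other inputs as noise. This achieves any rates below $I(U_k;\cL_k)$ per round, simultaneously for all $k$.

A round takes $2L+L\ell+\lceil a\ell\rceil$ channel uses, and its average power is always at most $P$. Perform the training for all rounds at the start. It takes a fraction $O(1/\ell)$ of the time and of the allowed energy. Given the messages and the training outputs, the input in a round is determined by the positions of $J_1,\dots,J_L$ among the candidates, and so takes at most $N^L$ values. By (\ref{N}) and $\sigma<r$, we have an $(r,\eps)$-code for any given $\eps>0$ once $\ell$ is large. Letting $\ell\to\infty$ gives
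\[
C_\infty(P,r)\ge\frac{Lm}{L+a}.
\]
To finish, let $L\to\infty$ and then $m\uparrow C(\beta^2P/v)-\sigma$. \qed

\subsection{Proof of Theorem~\ref{outer}}

Fix a feedback code and constants $c_1,\dots,c_n>1$. Introduce an auxiliary receiver
\[
\tY_i=X_i+\tZ_i/\sqrt{c_i},
\]
where the $\tZ_i$ are standard normal, and independent of each other and of everything else. The output $\tY^n$ is not fed back. Write $Z_i=(Z_{1,i},\dots,Z_{K,i})$ and
\[
\Delta_i=I(Z_i;\tY^n\,|\,M,Z^{i-1}).
\]
Since $X^n$ is a function of $(M,Z^n)$, the chain rule gives
\begin{equation}\label{budget}
I(M;\tY^n)+\sum_{i=1}^n\Delta_i=I(X^n;\tY^n)\le\sum_{i=1}^nC\bigl(c_i\E[X_i^2]\bigr).
\end{equation}

\begin{pr}\label{interp}
For every feedback code,
\begin{equation}\label{key}
\sum_{k=1}^KI(M_k;Y_k^n)\le I(X^n;\tY^n)+\sum_{i=1}^n\frac{\Delta_i}{c_i-1}.
\end{equation}
\end{pr}

\begin{proof}
For $0\le i\le n$ put $h_{k,i}=H(M_k\,|\,Y_k^i,\tY_{i+1}^n)$. Thus $h_{k,0}=H(M_k|\tY^n)$ and $h_{k,n}=H(M_k|Y_k^n)$. Let $V_i=(M,Z^{i-1},\tY_{i+1}^n)$. The variables $M_k$, $X_i$ and $(Y_k^{i-1},\tY_{i+1}^n)$ are functions of $V_i$. Moreover $\tZ_i$ is independent of $V_i$, because the encoder never sees the auxiliary output. Lemma~\ref{exchange} therefore gives
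\[
h_{k,i-1}\le h_{k,i}+\frac{c_i}{c_i-1}\,I(Z_{k,i};V_i).
\]
The components of $Z_i$ are independent, and $Z_i$ is independent of $(M,Z^{i-1})$. Hence
\[
\sum_{k}I(Z_{k,i};V_i)\le I(Z_i;V_i)=I(Z_i;\tY_{i+1}^n\,|\,M,Z^{i-1})\le\Delta_i .
\]
Summing over $i$ and $k$, we obtain
\[
\sum_kI(M_k;Y_k^n)\le\sum_kI(M_k;\tY^n)+\sum_i\frac{c_i}{c_i-1}\,\Delta_i .
\]
The messages are independent, so the first sum on the right is at most $I(M;\tY^n)$. The equality in (\ref{budget}) now yields (\ref{key}).
\end{proof}

By Fano's inequality, $n$ times the sum rate of a reliable code is at most the left side of (\ref{key}), up to $o(n)$.

First take all $c_i=c$. By (\ref{budget}) and concavity, $\sum_i\Delta_i\le I(X^n;\tY^n)\le nC(cP)$. Substituting this into (\ref{key}) gives the first bound of the theorem.

Now consider an $(r,\eps)$-code with $\eps<1$. Take $c_i=c_0=\eps^{-1/2}$ for $i\le n_0$, and $c_i=c$ for $i>n_0$. By (\ref{budget}) and (\ref{limited}),
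\[
\sum_{i\le n_0}\Delta_i\le I(X^n;\tY^n)\le nC(cP)+\tfrac12\sqrt\eps\,nP .
\]
The pairs $(M,Z^{n_0})$ and $(M,Y^{n_0})$ determine each other, so (\ref{limited}) also gives
\[
\sum_{i>n_0}\Delta_i=I(Z_{n_0+1}^n;\tY^n\,|\,M,Z^{n_0})\le I(X^n;\tY^n\,|\,M,Y^{n_0})\le nr .
\]
By (\ref{key}), every achievable sum rate is at most
\[
\frac{c_0}{c_0-1}\Bigl(C(cP)+\tfrac12\sqrt\eps\,P\Bigr)+\frac r{c-1}.
\]
This does not depend on $K$, and letting $\eps\downarrow0$ gives the second bound. \qed

\begin{rem}
Inequality (\ref{key}) resembles the extended I-MMSE relationship of \cite{hs}. It has a main term that belongs to a channel without feedback, and a correction term that vanishes when the input ignores the feedback. Here the correction term measures how much the input reveals about past noise. It can be summed over the receivers, which is why the bound does not depend on $K$.
\end{rem}

\section{The Feedback Gain in Continuous Time}\label{continuous}

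We now turn to the white Gaussian broadcast channel of \cite{hs,lh},
\begin{equation}\label{ctbc}
Y_k(t)=\int_0^tX(s)\,ds+B_k(t),\qquad k=1,\dots,K,\quad t\in[0,T].
\end{equation}
The input $X(s)=\varphi(s,M,Y)$ is a progressively measurable functional of the messages and of all the outputs, so the feedback may be instantaneous. It satisfies $\E\int_0^TX^2(s)\,ds\le PT$. We assume only that (\ref{ctbc}) holds, with $(B_1,\dots,B_K)$ a standard Brownian motion in the filtration generated by $M$ and $Y$. Without feedback, the sum capacity is $P/2$ nats per unit time \cite{lh}. Let $C^{\rm ct}_K(P)$ be the sum capacity with feedback.

\begin{thm}\label{ct}
For every $P>0$,
\[
3\cdot\frac P2\ \le\ \sup_KC_K^{\rm ct}(P)\ \le\ 4\cdot\frac P2 .
\]
\end{thm}

\begin{proof}
Restrict the input to be constant on intervals of length $\delta$. After division by $\sqrt\delta$, the increments of the outputs form the channel (\ref{bc}) with power $P\delta$. Hence $\sup_KC_K^{\rm ct}(P)\ge C_\infty(P\delta)/\delta$. Letting $\delta\to0$ and using Theorem~\ref{main}(a) proves the lower bound.

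For the upper bound, take $c_i=2$ in (\ref{budget}) and (\ref{key}), and use $C(2x)\le x$. This shows that every discrete-time feedback code satisfies
\begin{equation}\label{energy}
\sum_kI(M_k;Y_k^n)\le2\sum_i\E[X_i^2],
\end{equation}
whatever the number of channel uses. Passing to the limit, as justified in Appendix~\ref{limit}, we obtain
\begin{equation}\label{ctenergy}
\sum_kI\bigl(M_k;\{Y_k(t)\}_{t\le T}\bigr)\le2PT .
\end{equation}
Fano's inequality completes the proof.
\end{proof}

\begin{rem}
For noise of two-sided spectral density $N_0/2$, Theorem~\ref{ct} says that the infimum of $E_b/N_0$ over all $K$ and all feedback codes lies between $\frac14\log2$ and $\frac13\log2$. Without feedback it is $\log2$.
\end{rem}

\section{Possible Future Directions}\label{outlook}

{\bf The exact constant.} The main open question is the value of the gain in Theorem~\ref{ct}. By Theorem~\ref{main}(b), our code is optimal at low power for every feedback rate up to $C(P)$. It stops there because a receiver with ordinary noise must follow the choices of the encoder. Theorem~\ref{outer} shows that a gain above $3$ is possible only if, outside training, the encoder uses the feedback at a rate above $C(P)$.

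{\bf The number of receivers.} Lemma~\ref{training} is very wasteful. It would be interesting to know the smallest $K$ for which the gain exceeds $2$, and what can be achieved at feedback rate $r$ with no training phase.

{\bf Moderate and high power.} Theorems~\ref{inner} and~\ref{outer} meet only as $P\to0$. Since linear feedback does better than Theorem~\ref{inner} at high power, one may ask for a single code that combines the two effects.

\section*{Appendices}
\appendix

\section{Key Lemmas}

The first lemma is the Donsker--Varadhan inequality.

\begin{lem}\label{dv}
For probability measures $\mu,\nu$ with $D(\mu\|\nu)<\infty$ and a measurable function $g$ that is bounded above,
\[
\int g\,d\mu\le D(\mu\|\nu)+\log\int e^g\,d\nu .
\]
\end{lem}

The second is Borell's reverse hypercontractivity inequality \cite{borell}. For $0<\varrho<1$ let
\[
T_\varrho f(z)=\int f\bigl(\varrho z+\sqrt{1-\varrho^2}\,z'\bigr)\,\gamma(dz').
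\]
Borell proved that $\|T_\varrho f\|_{L^q(\gamma)}\ge\|f\|_{L^p(\gamma)}$ for $f\ge0$, whenever $q\le p<1$ and $\varrho^2\le(1-p)/(1-q)$. We use the limit $q\downarrow0$.

\begin{lem}\label{borell}
Let $f:\R\to[0,1]$ be measurable and let $p=1-\varrho^2$. Then
\[
\int\log T_\varrho f\,d\gamma\ge\frac1p\log\int f^p\,d\gamma .
\]
\end{lem}

The third contains the usual facts about random spherical codes.

\begin{lem}\label{cap}
\begin{enumerate}[(i)]
\item If $\ell\ge3$, $W$ is uniform on a centered sphere in $\R^\ell$, $y\ne0$ and $0<\rho<1$, then
\[
\Pr\bigl(\langle W,y\rangle\ge\rho\|W\|\|y\|\bigr)\le(1-\rho^2)^{(\ell-1)/2}.
\]
\item Fix $R<C(P)$. Let $\|x\|^2=\ell P$ and $Y=x+Z$, with $Z$ standard normal. Draw at most $e^{\ell R}$ vectors uniformly from the same sphere, independently of $Z$. The probability that one of them has inner product with $Y$ at least $\langle x,Y\rangle$ tends to $0$ as $\ell\to\infty$, uniformly in $x$.
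\end{enumerate}
\end{lem}

\begin{proof}
The cosine in (i) has density proportional to $(1-t^2)^{(\ell-3)/2}$ on $[-1,1]$. Substitute $1-t^2=(1-\rho^2)(1-u^2)$ with $0\le u\le1$. Since $u\le t$,
\[
\int_\rho^1(1-t^2)^{(\ell-3)/2}\,dt\le(1-\rho^2)^{(\ell-1)/2}\int_0^1(1-u^2)^{(\ell-3)/2}\,du,
\]
which proves (i). For (ii), choose $\rho\in(0,1)$ with $R<-\frac12\log(1-\rho^2)<C(P)$. The cosine of the angle between $x$ and $Y$ tends in probability to $\sqrt{P/(1+P)}>\rho$. Now apply (i) and the union bound.
\end{proof}

\section{Justification of the Limit in the Proof of Theorem~\ref{ct}}\label{limit}

Let $\mu$ be the law of $(M,Y)$, and let $\nu$ be the product of the law of $M$ and the $K$-dimensional Wiener measure. Suppose that $\psi$ is a progressively measurable functional for which $\int_0^T\psi^2\,ds$ is bounded. By Girsanov's theorem \cite[Chapter~6]{ls}, any solution of (\ref{ctbc}) with input $\psi$ has the law $\mu_\psi$ given by
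\begin{equation}\label{girsanov}
\frac{d\mu_\psi}{d\nu}=\exp\Bigl(\sum_k\int_0^T\psi\,dy_k-\frac K2\int_0^T\psi^2\,ds\Bigr).
\end{equation}
Write $\mathcal I(\mu)$ for the left side of (\ref{ctenergy}). Since the messages take finitely many values, $\mathcal I$ is continuous in total variation.

\medskip
\noindent{\bf Bounding the energy.} For $b>0$ let $\tau$ be the first time at which $\int_0^t\varphi^2\,ds$ reaches $b$, with $\tau=T$ if there is none. Put $\psi=\varphi\,\mathbf 1\{s<\tau\}$, so that $\int_0^T\psi^2\,ds\le b$. The process $\int_0^tX(s)\mathbf 1\{s<\tau\}\,ds+B_k(t)$, $k=1,\dots,K$, solves (\ref{ctbc}) with input $\psi$. It uses expected energy at most $PT$, and it equals $Y$ unless $\tau<T$. By Markov's inequality, $\mu_\psi$ is within $PT/b$ of $\mu$ in total variation. As $b$ is arbitrary, it suffices to prove that
\begin{equation}\label{bounded}
\mathcal I(\mu_\psi)\le2\,\E_{\mu_\psi}\int_0^T\psi^2\,ds .
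\end{equation}

\medskip
\noindent{\bf Discretizing time.} Call a functional \emph{elementary} if it is bounded and constant on the intervals of a uniform grid, and if its value on each interval depends only on $M$ and on the outputs at grid points up to the start of that interval. Elementary functionals are dense among the progressively measurable elements of $L^2(ds\times\nu)$. Choose elementary $\psi_j\to\psi$ in this space. Set $\psi_j$ to zero from the first interval on which its accumulated energy would exceed $b+1$. The modified $\psi_j$ is still elementary, and still $\int_0^T(\psi_j-\psi)^2\,ds\to0$ in $\nu$-probability.

It follows that the densities (\ref{girsanov}) converge in $\nu$-probability. They all have mean one, so Scheff\'e's lemma shows that $\mu_{\psi_j}\to\mu_\psi$ in total variation. The energies are bounded by $b+1$ and converge in $\nu$-probability, so their expectations under $\mu_{\psi_j}$ converge to the expectation in (\ref{bounded}).

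Under $\mu_{\psi_j}$, the normalized increments of the outputs over the grid form a discrete-time feedback code for (\ref{bc}) with the same total energy. The Brownian bridges between grid points are independent of the messages and of these increments, so they carry no information. Thus (\ref{energy}) gives (\ref{bounded}) for each $\psi_j$. Letting $j\to\infty$ gives it for $\psi$, and (\ref{ctenergy}) follows.

\begin{thebibliography}{99}

\bibitem{amf} E.~Ardestanizadeh, P.~Minero and M.~Franceschetti, LQG control approach to Gaussian broadcast channels with feedback, \emph{IEEE Trans. Inf. Theory} 58 (2012).

\bibitem{asw} S.~Belhadj Amor, Y.~Steinberg and M.~Wigger, MIMO MAC-BC duality with linear-feedback coding schemes, \emph{IEEE Trans. Inf. Theory} 61 (2015); arXiv:1404.2584.

\bibitem{borell} C.~Borell, Positivity improving operators and hypercontractivity, \emph{Math. Z.} 180 (1982).

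\bibitem{cp} T.~M.~Cover and S.~Pombra, Gaussian feedback capacity, \emph{IEEE Trans. Inf. Theory} 35 (1989).

\bibitem{ebert} P.~M.~Ebert, The capacity of the Gaussian channel with feedback, \emph{Bell Syst. Tech. J.} 49 (1970).

\bibitem{elia} N.~Elia, When Bode meets Shannon: control-oriented feedback communication schemes, \emph{IEEE Trans. Automat. Control} 49 (2004).

\bibitem{gt} L.~Georgiadis and L.~Tassiulas, Broadcast erasure channel with feedback: capacity and algorithms, \emph{Proc. Workshop on Network Coding, Theory and Applications}, 2009.

\bibitem{gn} A.~Gohari and C.~Nair, Outer bounds for multiuser settings: the auxiliary receiver approach, \emph{IEEE Trans. Inf. Theory} 68 (2022).

\bibitem{gsv} D.~Guo, S.~Shamai and S.~Verd\'u, Mutual information and minimum mean-square error in Gaussian channels, \emph{IEEE Trans. Inf. Theory} 51 (2005).

\bibitem{hs} G.~Han and J.~Song, Extensions of the I-MMSE relationship to Gaussian channels with feedback and memory, \emph{IEEE Trans. Inf. Theory} 62 (2016).

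\bibitem{kh} R.~Knopp and P.~A.~Humblet, Information capacity and power control in single-cell multiuser communications, \emph{Proc. IEEE Int. Conf. Commun.}, 1995.

\bibitem{kramer02} G.~Kramer, Feedback strategies for white Gaussian interference networks, \emph{IEEE Trans. Inf. Theory} 48 (2002).

\bibitem{kramer21} G.~Kramer, Feedback gains for Gaussian massive multiple-access channels, arXiv:2105.03901, 2021.

\bibitem{ls} R.~S.~Liptser and A.~N.~Shiryaev, \emph{Statistics of Random Processes I}, 2nd ed., Springer, 2001.

\bibitem{lo} J.~Liu and A.~\"Ozg\"ur, Capacity upper bounds for the relay channel via reverse hypercontractivity, \emph{IEEE Trans. Inf. Theory} 66 (2020).

\bibitem{lhv} J.~Liu, R.~van Handel and S.~Verd\'u, Second-order converses via reverse hypercontractivity, \emph{Math. Stat. Learn.} 2 (2019).

\bibitem{lh} X.~Liu and G.~Han, On continuous-time Gaussian channels, \emph{Entropy} 21 (2019); arXiv:1704.02569.

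\bibitem{mat} M.~A.~Maddah-Ali and D.~Tse, Completely stale transmitter channel state information is still very useful, \emph{IEEE Trans. Inf. Theory} 58 (2012).

\bibitem{ord} E.~Ordentlich, On the factor-of-two bound for Gaussian multiple-access channels with feedback, \emph{IEEE Trans. Inf. Theory} 42 (1996).

\bibitem{ol} L.~H.~Ozarow and S.~K.~Leung-Yan-Cheong, An achievable region and outer bound for the Gaussian broadcast channel with feedback, \emph{IEEE Trans. Inf. Theory} 30 (1984).

\bibitem{pc} S.~Pombra and T.~M.~Cover, Non white Gaussian multiple access channels with feedback, \emph{IEEE Trans. Inf. Theory} 40 (1994).

\bibitem{sw} O.~Shayevitz and M.~Wigger, On the capacity of the discrete memoryless broadcast channel with feedback, \emph{IEEE Trans. Inf. Theory} 59 (2013).

\bibitem{thomas} J.~A.~Thomas, Feedback can at most double Gaussian multiple access channel capacity, \emph{IEEE Trans. Inf. Theory} 33 (1987).

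\bibitem{tuncel} E.~Tuncel, Slepian--Wolf coding over broadcast channels, \emph{IEEE Trans. Inf. Theory} 52 (2006).

\bibitem{vp} R.~Venkataramanan and S.~S.~Pradhan, An achievable rate region for the broadcast channel with feedback, \emph{IEEE Trans. Inf. Theory} 59 (2013).

\bibitem{wvm} F.~M.~J.~Willems and E.~C.~van der Meulen, The discrete memoryless multiple-access channel with cribbing encoders, \emph{IEEE Trans. Inf. Theory} 31 (1985).

\bibitem{ww} Y.~Wu and M.~Wigger, Coding schemes with rate-limited feedback that improve over the no-feedback capacity for a large class of broadcast channels, \emph{IEEE Trans. Inf. Theory} 62 (2016); arXiv:1401.6219.

\end{thebibliography}

\end{document}
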